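\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\X}{{\mathsf{X}}}
\newcommand{\Oo}{{\mathcal{O}}}
\newcommand{\Gg}{{\mathcal{G}}}
\newcommand{\Nn}{{\mathcal{N}}}
\newcommand{\uu}{{\mathsf{u}}}
\newcommand{\Iess}{I_{\mathrm{ess}}}
\newcommand{\Ialg}{I_{\mathrm{ess}}^{\mathrm{alg}}}

\title[Simplicity for contracting self-similar groups]{An elementary proof of the
simplicity theorem for $C^*$-algebras of contracting self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
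We give a short, self-contained proof of a theorem of Gardella, Nekrashevych,
Steinberg and Vdovina: the $C^*$-algebra and the complex $*$-algebra of a
contracting self-similar group are either both simple or both non-simple, and
the span of the nucleus detects which case occurs. The proof uses neither
amenability nor the simplicity theorems for non-Hausdorff groupoids. It also
shows that every gauge-invariant closed ideal is generated by linear
combinations of elements of the nucleus.
\end{abstract}

\maketitle

\section{Introduction}

For amenable Hausdorff ample groupoids, the same two conditions, minimality and
effectiveness, govern simplicity of the complex algebra and of the
$C^*$-algebra~\cite{BCFS}. Without the Hausdorff property there is a further
obstruction, the essential (or singular) ideal, formed by the functions whose
strict support has empty interior~\cite{CEPSS,KM,SS21}. It has an algebraic and
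a $C^*$-algebraic version. These are hard to compare, because a nonzero closed
ideal can meet a dense subalgebra trivially.

Basic examples are the algebras $\C(G,\X)$ and $\Oo(G,\X)$ that
Nekrashevych~\cite{Nek04,Nek09,Nek16} attached to a self-similar group. Both are
simple for the Grigorchuk group~\cite{CEPSS}. Steinberg and
Szak\'acs~\cite{SS23} showed how to decide simplicity of $\C(G,\X)$ for
contracting groups, and Yoshida~\cite{Yos} treated $\Oo(G,\X)$ for multispinal
groups. Gardella, Nekrashevych, Steinberg and Vdovina~\cite[Theorem~5.2]{GNSV}
then proved that, for any contracting group, each of the two algebras is simple
exactly when the algebraic essential ideal meets the span $\C\Nn$ of the nucleus
trivially.

Their proof rests on three substantial results. Amenability of a groupoid of
germs, in general non-Hausdorff, identifies $\Oo(G,\X)$ with a reduced groupoid
$C^*$-algebra; the quotient of that algebra by its essential ideal is
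simple~\cite{KM}; and so is the corresponding algebraic
quotient~\cite{Nek16,SS21}. They go on to describe how the gauge action
interacts with the essential ideal, and obtain an element of $\C\Nn$ as a limit
of compressions chosen along a germ. Brix, Gonzales, Hume and
Li~\cite[Corollary~7.14]{BGHL} compared the two essential ideals in another way,
using Hausdorff covers. For extensions, see the work of Aakre~\cite{Aak},
Gonzales and Hume~\cite{GH}, and Hume~\cite{Hum25,Hum26}. A comparison of the
essential ideals still needs results such as the three above before it yields a
statement about simplicity.

In this paper we prove the theorem without any of these three results, using
only textbook facts about $C^*$-algebras. There are two steps. First, every
element of $\C(G,\X)$ can be compressed to a scalar. This forces $\Oo(G,\X)$ to
have a unique maximal ideal, which is gauge-invariant because it is unique.
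Second, if this ideal meets $\C\Nn$ trivially, then it is annihilated by a
bounded projection onto $\C\Nn$. Applying that projection to matrix entries
gives maps that annihilate the ideal and yet converge to the identity on
gauge-invariant elements. So the ideal is zero.

The conclusion of the first step is due to Nekrashevych; see
\cite{Nek04,Nek09} and \cite[Theorem~3.4]{GN}, and \cite{Nek16,SS21} for the
algebraic version. We give a short proof by the compression method of
Cuntz~\cite{Cun}. From~\cite{GNSV} we take the ideas of averaging over the gauge
action and of exploiting that matrix entries eventually lie in the
finite-dimensional space $\C\Nn$. Our contribution is the approximation
formula of Lemma~\ref{l:approx}. Its norm estimate is the standard proof that
bounded functionals are completely bounded~\cite[Proposition~3.8]{Pau}. The
formula holds in the universal norm, and this is what makes amenability
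unnecessary. In the last section, which is not needed for the theorem, we deduce
from it that the universal and reduced algebras agree, and recover a density
theorem of Gonzales and Hume.

\section{Self-similar groups and their algebras}

The material of this section is standard; see~\cite{Nek09,SS23}. Fix a finite
alphabet $\X$ with at least two letters. The sets of words of length $n$, of
finite words and of infinite words are denoted by $\X^n$, $\X^*$ and
$\X^\omega$. The last of these is compact in the product topology. All ideals
are two-sided.

\begin{df}
A \emph{self-similar group} $(G,\X)$ is a group $G$ acting faithfully on the
rooted tree $\X^*$, and hence on $\X^\omega$, so that for all $g\in G$ and
$w\in\X^*$ there is $g|_w\in G$ with $g(w\xi)=g(w)g|_w(\xi)$ for all
$\xi\in\X^\omega$. It is \emph{contracting} if there is a finite set
$\Nn\subseteq G$ such that, for each $g\in G$, we have $g|_w\in\Nn$ for all
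sufficiently long $w$. The least such $\Nn$ is the \emph{nucleus}.
\end{df}

\begin{df}
The unital $*$-algebra $\C(G,\X)$ is generated by a unitary representation
$g\mapsto\uu_g$ of $G$ and elements $s_x$, for $x\in\X$, with defining relations
\[
\uu_gs_x=s_{g(x)}\uu_{g|_x},\qquad s_x^*s_y=\delta_{x,y},\qquad
\sum_{x\in\X}s_xs_x^*=1.
\]
Its enveloping $C^*$-algebra is $\Oo(G,\X)$.
\end{df}

Put $s_w=s_{x_1}\cdots s_{x_n}$ for $w=x_1\cdots x_n$, and $s_\emptyset=1$. The
relations remain true with $\X^n$ in place of $\X$. We call $t=s_v\uu_gs_w^*$ a
\emph{monomial} of \emph{degree} $|v|-|w|$. A product of monomials is a monomial
or zero, and the monomials span $\C(G,\X)$.

We use the groupoid model in order to define the essential ideal, and to see
that $\C(G,\X)$ embeds in $\Oo(G,\X)$. The monomial $t=s_v\uu_gs_w^*$ acts on
$\X^\omega$ by the partial homeomorphism $w\xi\mapsto vg(\xi)$. Write $[t,\eta]$
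for its germ at $\eta\in w\X^\omega$, and $[t]$ for the set of all its germs.
The germs of all monomials form a groupoid $\Gg$ with unit space $\X^\omega$,
and the sets $[t]$ are a basis for its topology. Their indicator functions
$1_{[t]}$ span the convolution $*$-algebra $\C\Gg$.

\begin{lma}\label{l:model}
The rule $t\mapsto 1_{[t]}$ defines a $*$-isomorphism $\C(G,\X)\to\C\Gg$, and
the canonical map $\C(G,\X)\to\Oo(G,\X)$ is injective.
\end{lma}

\begin{proof}
The functions $1_{[\uu_g]}$ and $1_{[s_x]}$ satisfy the relations, so the rule
defines a surjective $*$-homomorphism. Let $b=\sum_i\alpha_it_i$ be in its
kernel, let $\xi\in\X^\omega$, and let $w$ be a sufficiently long prefix of
$\xi$. If $t_i$ is undefined at $\xi$, then $t_is_w=0$. If
$[t_i,\xi]=[t_j,\xi]$, then $t_is_w=t_js_w$, since both have the form
$s_v\uu_g$, and the map $\eta\mapsto vg(\eta)$ determines $v$ and $g$. The
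coefficients of the $t_i$ having a given germ add up to zero, so $bs_w=0$. By
compactness, there is $n$ with $bs_w=0$ for all $w\in\X^n$. Thus
$b=\sum_{w\in\X^n}bs_ws_w^*=0$.

For the second claim, left convolution is a faithful $*$-representation
$\lambda$ of $\C\Gg$ on $\ell^2(\Gg)$, in which monomials act as partial
isometries.
\end{proof}

We therefore regard $\C(G,\X)$ both as an algebra of functions on $\Gg$ and as a
dense subalgebra of $\Oo(G,\X)$.

\begin{df}
The \emph{algebraic essential ideal} $\Ialg(G,\X)$ is the set of
$b\in\C(G,\X)$ whose strict support $\{\gamma\in\Gg\colon b(\gamma)\neq0\}$ has
empty interior.
\end{df}

The strict support of $b$ is a finite Boolean combination of open sets, so it
has empty interior exactly when it is nowhere dense. The latter property is
preserved by linear combinations and by multiplication by monomials, and it
fails for $b=1$. Hence $\Ialg(G,\X)$ is indeed a proper ideal.

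Finally, we recall the \emph{gauge action}. By universality, each $z\in\T$
defines an automorphism $T_z$ of $\Oo(G,\X)$ with $T_z(\uu_g)=\uu_g$ and
$T_z(s_x)=zs_x$. It multiplies monomials of degree $k$ by $z^k$, so by density
$z\mapsto T_z(a)$ is continuous for every $a$. The average
\[E(a)=\int_\T T_z(a)\,dz\]
is a contraction with values in the closed span $A$ of the monomials of degree
zero. If $E(a^*a)=0$, then $a=0$, because the integrand is continuous and
positive.

\section{The maximal ideal of $\Oo(G,\X)$}

In this section $(G,\X)$ is an arbitrary self-similar group.

\begin{lma}\label{l:scalar}
For every $b\in\C(G,\X)$ there is $y\in\X^*$ such that $s_y^*bs_y$ is a scalar.
\end{lma}

\begin{proof}
Each monomial $t=s_v\uu_gs_w^*\neq1$ satisfies $s_y^*ts_y=0$ for some $y$.
Indeed, if one of $v,w$ is nonempty, let $y$ be a letter other than the first
letter of that word. If both are empty, let $y$ be a word moved by $g$.

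Now write $b$ as a scalar plus a linear combination of $k$ monomials different
from $1$. If $k>0$, choose $y$ as above for one of them. Then $s_y^*bs_y$ has
the same form with smaller $k$, and we finish by induction.
\end{proof}

Recall that every proper ideal of a unital $C^*$-algebra lies in a maximal
ideal, and that maximal ideals are closed.

\begin{prop}\label{p:max}
The algebra $\Oo(G,\X)$ has a unique maximal ideal $M$. Moreover,
$M\cap\C(G,\X)$ is the largest proper ideal of $\C(G,\X)$, and it equals
$\Ialg(G,\X)$.
\end{prop}

\begin{proof}
If $M$ and $M'$ are distinct maximal ideals, then there is $a\in M$ with
$1-a\in M'$. By density and Lemma~\ref{l:scalar}, some $c=s_y^*as_y$ satisfies
$\|c-\alpha\|<1/2$ with $\alpha\in\C$. As $|\alpha|\geq1/2$ or
$|1-\alpha|\geq1/2$, one of $c\in M$ and $1-c=s_y^*(1-a)s_y\in M'$ is
invertible, which is absurd.

Let $I$ be a proper ideal of $\C(G,\X)$ and let $b\in I$. The scalar $s_y^*bs_y$
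given by Lemma~\ref{l:scalar} lies in $I$, so it is zero, and
$\|1-b\|\geq\|s_y^*(1-b)s_y\|=1$. Thus the closure of $I$ is a proper ideal of
$\Oo(G,\X)$, and $I\subseteq M$.

In particular, $\Ialg(G,\X)\subseteq M$. Conversely, if
$b\in\C(G,\X)\setminus\Ialg(G,\X)$, then $b$ vanishes nowhere on some basic open
set $[s_v\uu_gs_w^*]$. Choose $y$ so that $s_y^*(\uu_g^*s_v^*bs_w)s_y$ is a
scalar. Evaluating at any unit $\xi$ shows that this scalar is
$b([s_v\uu_gs_w^*,wy\xi])\neq0$. Hence $b\notin M$.
\end{proof}

\section{Simplicity of both algebras is detected by the nucleus}

From now on $(G,\X)$ is contracting, and $\C\Nn$ denotes the finite-dimensional
subspace of $\C(G,\X)$ spanned by the $\uu_g$ with $g\in\Nn$. For each $n$, an
element $a\in\Oo(G,\X)$ is recovered from its \emph{matrix entries} $s_v^*as_w$
by
\begin{equation}\label{e:entries}
a=\sum_{v,w\in\X^n}s_v(s_v^*as_w)s_w^*.
\end{equation}
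For $a\in A$, nothing is lost in the limit if we project the entries onto
$\C\Nn$, whichever projection we use.

\begin{lma}\label{l:approx}
Let $P$ be a bounded linear projection of $\Oo(G,\X)$ onto $\C\Nn$. Then, for
every $a\in A$,
\[a=\lim_{n\to\infty}\sum_{v,w\in\X^n}s_vP(s_v^*as_w)s_w^*.\]
\end{lma}

\begin{proof}
Denote the sum by $P_n(a)$. Let $t=s_p\uu_gs_q^*$ with $|p|=|q|\leq n$. For
$v,w\in\X^n$, the entry $s_v^*ts_w$ is either $0$ or $\uu_{g|_y}$ with
$|y|=n-|q|$. For large $n$ all these entries lie in $\C\Nn$, and then $P_n(t)=t$
by~\eqref{e:entries}. Such monomials span a dense subspace of $A$, so it remains
to show that $\sup_n\|P_n\|<\infty$.

Write $P(a)=\sum_{i=1}^k\varphi_i(a)e_i$, where $e_1,\ldots,e_k$ is a basis of
$\C\Nn$ and the $\varphi_i$ are bounded functionals. Then
\[
P_n(a)=\sum_{i=1}^k\Big(\sum_{v,w\in\X^n}\varphi_i(s_v^*as_w)\,s_vs_w^*\Big)
\Big(\sum_{y\in\X^n}s_ye_is_y^*\Big).
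\]
The second factor is the image of $e_i$ under a $*$-homomorphism, so its norm is
at most $\|e_i\|$. Since the $s_vs_w^*$ are matrix units, the first factor has
the norm of the scalar matrix $m=(\varphi_i(s_v^*as_w))_{v,w}$. For unit vectors
$\alpha,\beta\in\ell^2(\X^n)$, the elements $s_\alpha=\sum_w\alpha_ws_w$ and
$s_\beta=\sum_v\beta_vs_v$ are isometries, whence
\[|\langle m\alpha,\beta\rangle|=|\varphi_i(s_\beta^*as_\alpha)|
\leq\|\varphi_i\|\,\|a\|.\]
Therefore $\|P_n\|\leq\sum_i\|\varphi_i\|\,\|e_i\|$ for all $n$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.2]{GNSV}}]\label{t:main}
For a contracting self-similar group $(G,\X)$ with nucleus $\Nn$, the following
conditions are equivalent.
\begin{enumerate}
\item $\Oo(G,\X)$ is simple.
\item $\C(G,\X)$ is simple.
\item $\C\Nn\cap\Ialg(G,\X)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p:max}, the three conditions say that $M=0$, that
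$M\cap\C(G,\X)=0$, and that $M\cap\C\Nn=0$. So (1) implies (2), and (2)
implies (3).

Assume (3). A basis $e_1,\ldots,e_k$ of $\C\Nn$ is then linearly independent
modulo the closed subspace $M$. By the Hahn--Banach theorem, there are bounded
functionals $\varphi_i$ vanishing on $M$ with $\varphi_i(e_j)=\delta_{i,j}$.
Thus $P=\sum_i\varphi_i(\cdot)e_i$ is a bounded projection onto $\C\Nn$ with
$P(M)=0$. The matrix entries of an element of $M$ lie in $M$, so
Lemma~\ref{l:approx} gives $M\cap A=0$.

Being the only maximal ideal, $M$ is invariant under every $T_z$. Hence for
$a\in M$ we have $E(a^*a)\in M\cap A=0$, and so $a=0$.
\end{proof}

\begin{rem}
In the January 2025 version of~\cite{GNSV}, condition (3) is misprinted with
``$\neq0$''; the proof there establishes the statement above. The convention
$|\X|\geq2$ is implicit there. For one letter the two algebras are
$\C[s,s^{-1}]$ and $C(\T)$, and neither is simple.
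\end{rem}

\begin{eg}
Let us recover simplicity for the Grigorchuk group~\cite{CEPSS}. Here
$\X=\{0,1\}$ and $\Nn=\{e,a,b,c,d\}$. The element $a$ exchanges the two letters
and has $a|_0=a|_1=e$. The elements $b,c,d$ fix the letters, and their pairs
$(g|_0,g|_1)$ are $(a,c)$, $(a,d)$ and $(e,b)$, respectively. Let
$f=\sum_{g\in\Nn}\alpha_g\uu_g\in M$. The scalar $s_1^*fs_0=\alpha_a$ lies in
$M$, so it is zero. Applying this observation to
\[s_0^*fs_0=(\alpha_e+\alpha_d)+(\alpha_b+\alpha_c)\uu_a\in M\]
gives $\alpha_b+\alpha_c=0$, and then $\alpha_e+\alpha_d=0$. Replacing $f$ by
$s_1^*fs_1$ permutes $\alpha_b,\alpha_c,\alpha_d$ cyclically, so all three equal
$-\alpha_e$. Hence $f=0$, and both algebras are simple.
\end{eg}

\section{Gauge-invariant ideals}

The proof of Theorem~\ref{t:main} applies with little change to other ideals.

\begin{prop}\label{p:gauge}
Let $(G,\X)$ be contracting, and let $J$ be a closed ideal of $\Oo(G,\X)$ that
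is invariant under the gauge action. Then $J$ is generated, as a closed ideal,
by $J\cap\C\Nn$.
\end{prop}

\begin{proof}
Let $J'\subseteq J$ be the closed ideal generated by $J\cap\C\Nn$. Extend a
basis $e_1,\ldots,e_r$ of $J\cap\C\Nn$ to a basis $e_1,\ldots,e_k$ of $\C\Nn$.
As $e_{r+1},\ldots,e_k$ are independent modulo $J$, there are bounded
functionals with $\varphi_i(e_j)=\delta_{i,j}$ for all $i,j$, and
$\varphi_i(J)=0$ for $i>r$. The projection $P=\sum_i\varphi_i(\cdot)e_i$ maps
$J$ into $J\cap\C\Nn$, so $J\cap A\subseteq J'$ by Lemma~\ref{l:approx}.

For $a\in J$ we thus have $E(a^*a)\in J'$. The continuous positive function
$z\mapsto T_z(a^*a)+J'$ then has integral zero in $\Oo(G,\X)/J'$. It therefore
vanishes at $z=1$, and $a\in J'$.
\end{proof}

The representation $\lambda$ from the proof of Lemma~\ref{l:model} extends to
$\Oo(G,\X)$, and its image is the reduced algebra $C^*_r(\Gg)$. Elements of
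$C^*_r(\Gg)$ can still be viewed as functions on $\Gg$, and those whose strict
support has empty interior form a proper ideal $\Iess(G,\X)$, the
\emph{essential ideal}~\cite{CEPSS,KM}. We close with two known results. The
first is usually derived from amenability (see~\cite{Nek09} and
\cite[Section~4]{GNSV}), and the second is due to Gonzales and
Hume~\cite[Corollary~6.4]{GH}.

\begin{cor}
If $(G,\X)$ is contracting, then $\lambda\colon\Oo(G,\X)\to C^*_r(\Gg)$ is an
isomorphism, and $\Ialg(G,\X)$ is dense in $\Iess(G,\X)$.
\end{cor}

\begin{proof}
Monomials with a common germ $\gamma$ have the same degree $\deg\gamma$, and the
unitary $\delta_\gamma\mapsto z^{\deg\gamma}\delta_\gamma$ of $\ell^2(\Gg)$
conjugates $\lambda$ to $\lambda\circ T_z$. So $\ker\lambda$ is gauge-invariant.
It meets $\C\Nn$ trivially, and hence is zero by Proposition~\ref{p:gauge}. We
now have $\Ialg(G,\X)\subseteq\Iess(G,\X)\subseteq M$, and $M$ is the closure of
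$\Ialg(G,\X)$ by Propositions~\ref{p:max} and~\ref{p:gauge}.
\end{proof}

\end{document}
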